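\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\newenvironment{proof}{\noindent {\bf Proof.}}{\hfill\rule{2.5mm}{2.5mm}\par\medskip}

\title{\large{\bf Partitioning planar graphs with distant triangles into a forest and a linear forest}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Xu proved that every triangle-free planar graph has a vertex partition into a forest and a linear forest. We show that the same conclusion holds for planar graphs with any number of triangles, provided that the triangles are pairwise at distance at least~$5$. In the triangle-free case, Raspaud and Wang conjectured that the linear forest can be replaced by an independent set. We show that this replacement is impossible once triangles are allowed, however far apart they are. We also show that some separation of the triangles is necessary: if they are only required to be edge-disjoint, then no bound on the maximum degree of the second forest is possible.
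\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. A \emph{linear forest} is a forest of maximum degree at most~$2$. A \emph{partition} of a graph into graphs of given types is a partition of its vertex set whose parts induce graphs of these types. The \emph{distance} between two sets of vertices is the length of a shortest path from one to the other.

Borodin and Glebov \cite{BG} proved that planar graphs of girth at least~$5$ can be partitioned into an independent set and a forest. The following extension, which would strengthen Gr\"otzsch's theorem, was proposed by Raspaud and Wang and by Kawarabayashi and Thomassen.

\begin{conjecture}[\cite{KT,RW}]\label{conj}
Each planar graph without triangles has a partition into an independent set and a forest.
\end{conjecture}

As an approximation, Dross, Montassier and Pinlou \cite{DMP} partitioned every triangle-free planar graph into two forests, one of which has maximum degree at most~$5$. Feghali and \v{S}\'amal \cite{FS} lowered this bound to~$3$, and Liu and Xu \cite{LX} lowered it to~$2$.

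Theorems on triangle-free planar graphs often survive the presence of scattered triangles. Answering a question of Havel, Dvo\v{r}\'ak, Kr\'al' and Thomas \cite{DKT} showed that planar graphs with sufficiently distant triangles are $3$-colorable. Raspaud and Wang \cite{RW} partitioned planar graphs with triangles at distance at least~$2$ into two forests, and Chen, Raspaud and Wang \cite{CRW} did so for vertex-disjoint triangles. Neither of these two results bounds the degrees in the forests. Wang, Wang and Yang \cite{WWY} obtained an independent set and a forest for triangles at distance at least~$2$, but only in the absence of cycles of lengths $5$, $6$ and~$7$. We extend the theorem of Liu and Xu to graphs with triangles, with no restriction on the other cycles.

\begin{theorem}\label{main}
Every planar graph in which any two triangles are at distance at least~$5$ can be partitioned into a forest and a linear forest.
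\end{theorem}

The next theorem limits how far this can be strengthened. Its first part says that, unlike Gr\"otzsch's theorem, Conjecture~\ref{conj} has no analogue for distant triangles.

\begin{theorem}\label{lower}
Let $k$ and $d$ be positive integers.
\begin{enumerate}[label={\rm(\alph*)}]
\item Some planar graph whose triangles are pairwise at distance at least $k$ has no partition into a forest and an independent set.
\item Some planar graph whose triangles are vertex-disjoint has no partition into a forest and a graph of maximum degree at most~$1$.
\item Some planar graph whose triangles are edge-disjoint has no partition into a forest and a graph of maximum degree at most~$d$.
\end{enumerate}
\end{theorem}

Thus, for distant triangles, the best possible degree bound is $1$ or~$2$. We have not determined which, and we do not settle Conjecture~\ref{conj}. We also do not know whether the distance $5$ in Theorem~\ref{main} can be lowered to~$1$; by part~(b), the conclusion would then be optimal.

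Our proof follows the precoloring method of \cite{KT,FS,LX}, in which an independent set of boundary vertices is forced into the forest. From \cite{FS} we also take the word ``scene'' and the idea of leaving one end of a troublesome edge unforced. Their step of putting two adjacent boundary vertices into the bounded-degree part does not leave enough room for triangles. We instead put a boundary vertex into the forest as a leaf and treat its whole neighborhood at once. The proof uses none of the theorems cited above.

We now fix some notation. Colorings use the colors $1$ and $2$ and need not be proper. An \emph{$i$-neighbor} is a neighbor of color $i$. The \emph{$i$-edges} and \emph{$i$-components} are the edges and components of the subgraph induced by color~$i$. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$, and $[P]$ for $1$ or $0$ according as $P$ is true or false. In a plane graph, \emph{inside} a cycle means in the open disk it bounds, and an \emph{inner chord} is a chord drawn inside. The \emph{pattern} of a colored cycle is its sequence of colors, up to rotation and reflection.

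\section{The proof of Theorem \ref{main}}

Let $G$ be a plane graph whose outer face is bounded by a $6$-cycle $C=a\,u_b\,b\,u\,c\,u_c$. We call $a,b,c$ the \emph{hubs}, $a$ the \emph{active} hub, and $u_b,u,u_c$ the \emph{roots}. A vertex is \emph{forced} if it is adjacent to a hub, and \emph{free} if it is neither forced nor a hub. Distances are measured in $G-\{a,b,c\}$. A \emph{scene} is such a graph together with a family of vertex sets, called \emph{spots}, with the following properties.
\begin{enumerate}[label={(S\arabic*)},leftmargin=1.3cm]
\item\label{S1} Every spot is a clique of one, two or three vertices containing no hub, and every triangle of $G$ is a spot.
\item\label{S2} Distinct spots $T,T'$ are at distance at least $3+[|T|=3]+[|T'|=3]$.
\item\label{S3} No triangle consists of forced vertices.
\end{enumerate}
In particular, triangles are vertex-disjoint and $N(h)$ is independent for each hub~$h$. Note that a triangle violating \ref{S3}, in a graph satisfying \ref{S1}, contains exactly one neighbor of each hub and no root.

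A spot is \emph{small} if it is not a triangle, and $S$ denotes the union of the small spots. A vertex is \emph{exposed} if it is incident with an inner face that is incident with~$a$, and $X$ denotes the set of exposed vertices. We prove the following stronger statement.

\begin{theorem}\label{strong}
Every scene has a coloring with the following properties.
\begin{enumerate}[label={\rm(C\arabic*)},leftmargin=1.3cm]
\item\label{C1} The hubs have color $1$ and the forced vertices have color~$2$.
\item\label{C2} Each color induces a forest, and the roots lie in distinct $2$-components.
\item\label{C3} Each vertex $v$ of color $1$ has at most $2-[v\in S]-[v\in X]$ neighbors of color~$1$.
\item\label{C4} If two distinct vertices of $X\cup S$ lie in the same $1$-component, then they are adjacent, and either one of them lies in a triangle or both belong to~$S$.
\end{enumerate}
\end{theorem}

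Such a coloring is called \emph{valid}. Theorem~\ref{main} follows by drawing the given graph inside a new $6$-cycle and taking its triangles as the spots.

\medskip
\noindent{\bf Proof of Theorem \ref{strong}.}
Let $\sigma$ be a counterexample, with graph $G$, in which the number $n$ of free vertices is minimum and, subject to this, $|V(G)|$ is minimum.

\begin{claim}\label{cl-exposed}
We may assume that some free vertex is exposed.
\end{claim}
\begin{proof}
Let $W$ be the set of forced vertices. Suppose that $G[W]$ has a cycle. By \ref{S3} it has length at least~$4$, so two of its vertices $v,w$ are adjacent to the same hub $h$. Their successors on the cycle are adjacent to other hubs. Add a vertex in the outer face adjacent to the three hubs. Then the two successors are joined by a path outside the cycle and disjoint from $vhw$, contrary to planarity. So $G[W]$ is a forest.

Suppose that a path in $G[W]$ joins two roots, say $u_b$ and $u_c$. Its second vertex $s$ is adjacent to $c$ and not to $b$, and its last but one vertex $s'$ is adjacent to $b$. The paths $u_bsc$ and $u_cs'b$ are then disjoint, again contrary to planarity. Hence, if $n=0$, the coloring given by \ref{C1} is valid.

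So some inner face of $G[W\cup\{a,b,c\}]$ contains a free vertex. This face is incident with a hub $h$, because $G[W]$ is a forest. The face of $G$ in the corresponding angle at $h$ is incident with a free vertex. If no free vertex is exposed, make $h$ the active hub. A valid coloring of the new scene would be valid for $\sigma$, so the new scene is also a minimal counterexample.
\end{proof}

We next describe how to extend a coloring of a short cycle to its inside. Let $D$ be a cycle in a scene $\tau$, colored in accordance with \ref{C1}. We call $D$ a \emph{tile} in either of the following cases:
\begin{itemize}
\item $|D|\le5$, $D$ has no inner chord, both colors occur on $D$, and color $1$ occurs at most three times;
\item $D$ has pattern $121212$, and no inner chord joins two vertices of the same color.
\end{itemize}
Given a tile $D$, take the subgraph drawn in its closed disk, declare the vertices of color $1$ on $D$ to be hubs, and proceed as follows.
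\begin{itemize}
\item If the pattern is $1212$, $12122$, $12112$ or $121212$, the vertices of color $2$ become roots. Subdivide the monochromatic edge of $D$, if there is one, by a new hub or root as appropriate. For $1212$, complete the outer $6$-cycle by adding a path of length three outside an edge of $D$.
\item Otherwise the vertices of color $2$ form a subpath $p_1\cdots p_s$ of $D$. Delete the $1$-edges of $D$, and attach a new hub to each $p_i$ with $1<i<s$. For the pattern $122$, delete the edge from $p_2$ to the hub and attach a new hub to $p_2$. There are now at most three hubs. Add isolated hubs until there are three, and join consecutive hubs through new roots.
\end{itemize}
If a hub $h$ still lies in a triangle, this triangle has a vertex $t$ inside $D$. Delete the edge $ht$ and make $\{t\}$ a spot. The other spots are the remaining triangles and the nonempty parts of the small spots of $\tau$ that lie inside $D$. The active hub is that of $\tau$ if it lies on $D$, and is arbitrary otherwise. Call the result $\tau(D)$.

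It satisfies \ref{S1} and \ref{S2}, and its free vertices are free vertices of $\tau$ inside $D$. Exposed vertices inside $D$ remain exposed. A valid coloring of $\tau(D)$ extends the coloring of $D$ to its disk without creating a cycle of color $2$, or a path of color $2$ through the inside between two vertices of $D$. The only $1$-edges between $D$ and its inside are among the deleted edges $ht$.

We say that $D$ is \emph{blocked} by a triangle that violates \ref{S3} in $\tau(D)$. Such a triangle has a vertex inside $D$, and each of its vertices is on $D$ or adjacent to $D$. As it contains a neighbor of each hub and no root, we have the following.
\begin{enumerate}[label={(B\arabic*)},leftmargin=1.3cm]
\item\label{B1} The patterns $122$, $112$, $1222$, $1122$, $1212$ and $12122$ are never blocked.
\item\label{B2} For $12222$, a blocking triangle consists of $p_2$, $p_3$ and a neighbor of the vertex of color~$1$.
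\item\label{B3} For $12112$ and $121212$, a blocking triangle lies inside $D$, and its three vertices are adjacent to the three vertices of color $1$, respectively.
\end{enumerate}

The next two claims concern an arbitrary scene $\tau$ with at most $n$ free vertices.

\begin{claim}\label{cl-apex}
Let $txy$ be a triangle of $\tau$, where $x$ and $y$ are forced but not adjacent to the hub $h$. Suppose that $t$ has a neighbor $d\in N(h)$ of degree~$2$. Then $\tau$ has a valid coloring in which $t$ has color $1$ and has no $1$-neighbor.
\end{claim}
\begin{proof}
The vertex $t$ is free by \ref{S3}. The vertices $x$ and $y$ are adjacent to the two other hubs $h'$ and $h''$, respectively, and are not roots. The triangle and the paths $hdt$, $h'x$, $h''y$ divide the inside of $C$ into four regions. Give $t$ color~$1$. Then the boundaries of the regions are tiles with patterns $121212$, $121212$, $12122$ and $122$. None is blocked, by \ref{B1} and \ref{B3}, since no other triangle contains a neighbor of $t$. No edge $ht$ is deleted in forming the four scenes, and each of them has fewer than $n$ free vertices. The union of valid colorings of these scenes is as required.
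\end{proof}

\begin{claim}\label{cl-single}
Let $v$ be a free vertex of $\tau$, and let $f$ be an inner face incident with $v$ and a hub $h$, where $h=a$ or $f$ is not incident with $a$. Let $B$ be the set of free neighbors of $v$ that have a neighbor in $N(h)$. If $B=\emptyset$, or if $B=\{s\}$ and $vs$ lies in a triangle, then $\tau$ has a valid coloring in which $v$ has color~$1$.
\end{claim}
\begin{proof}
If $v$ lies in a triangle with another free vertex, let $t$ be such a vertex, with $t=s$ if $B\neq\emptyset$. If instead a free neighbor of $v$ lies in a triangle with two forced vertices, let $t$ be that neighbor; since $B=\emptyset$ in this case, the two forced vertices are not in $N(h)$. By \ref{S2}, these cases exclude each other, and the second determines $t$. In all other cases $t$ is undefined.

Delete the edges from $v$ to forced vertices. Delete $vt$ in the first case, and subdivide it in the second. Then identify $v$ with $h$ across $f$. Remove $v$ from its small spot or discard its triangle, if it has either, and in the first case make $\{t\}$ a spot. The neighborhood of $h$ is still independent, and \ref{S3} holds by the choice of $t$. Exposed vertices remain exposed. So we have a scene with fewer free vertices. Color it validly, using Claim~\ref{cl-apex} in the second case, and give $v$ color~$1$.

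The only possible $1$-neighbor of $v$ is $t$. If $t$ is defined, then $v,t\notin S$, and in the new scene $t$ either lies in a small spot or has no $1$-neighbor. This gives \ref{C3}. By \ref{S2} and \ref{C4} for the new scene, the $1$-component of $v$ contains no vertex of $X\cup S$ other than possibly $v$ and $t$. As $t$ lies in a triangle, \ref{C4} holds too.
\end{proof}

We return to $\sigma$. Let $\mathcal D$ be a family of cycles of $G$ without inner chords and with disjoint insides, none of which has all the free vertices inside it. To \emph{hollow} $\mathcal D$, delete the vertices inside these cycles and intersect each spot with the remaining vertex set. In addition, for each triangle lying entirely inside a cycle $D\in\mathcal D$, we may \emph{mark} one free vertex of $D$ adjacent to it and make this vertex a spot. The bounds in \ref{S2} allow for this, so the result is a scene $\sigma_0$. We write $G_0$, $S_0$ and $X_0$ for its graph and its two distinguished sets. A valid coloring of $\sigma_0$ is \emph{good} if each $D\in\mathcal D$ is a tile of $\sigma$ that is either not blocked, or blocked by a triangle whose marked vertex has color~$1$.

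\begin{claim}\label{cl-hollow}
The scene $\sigma_0$ has no good coloring.
\end{claim}
\begin{proof}
Suppose that it has one. If $D\in\mathcal D$ is not blocked, color $\sigma(D)$ by minimality. If it is blocked, let $h$ be the marked vertex and $t$ its neighbor in the blocking triangle. There is no other blocking triangle, since it would also contain a neighbor of $h$. Subdividing $ht$ in $\sigma(D)$ therefore gives a scene, which we color by Claim~\ref{cl-apex}. Together, these colorings satisfy \ref{C1} and the requirements on color~$2$.

Every $1$-edge between a cycle $D$ and its inside has the form $ht$, and arises from a triangle $T$ containing $t$, with at most one such edge for each $T$. Here $h\in S_0\setminus S$ and $t\notin S$. Moreover, $t$ lies in a small spot of $\sigma(D)$ or has no $1$-neighbor inside $D$. This gives \ref{C3}.

The $1$-component of $h$ in $G_0$ contains no other vertex of $X_0\cup S_0$. Otherwise, by \ref{C4} and \ref{S2}, $T$ would have two vertices of color $1$ on $D$, and then no edge $ht$ would arise from it. Likewise, the $1$-component of $t$ inside $D$ contains no other vertex that is exposed or in a small spot of $\sigma(D)$. So the $1$-component of $ht$ in $G$ is a tree containing no vertex of $X\cup S$ other than possibly $h$ and $t$. All other $1$-components inherit \ref{C4}, since two adjacent vertices of $S_0$ both belong to $S$ or lie in a triangle of $G$. Thus $\sigma$ has a valid coloring, a contradiction.
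\end{proof}

\begin{claim}\label{cl-cycles}
\begin{enumerate}[label={\rm(\roman*)}]
\item Every forced vertex other than a root has degree at least~$3$.
\item The inside of every triangle is a face.
\item Let $D$ be a $4$- or $5$-cycle through a hub $h$ that does not have all the free vertices inside it. Then no vertex lies inside $D$, unless $D=hqxyq'$ and a common neighbor of $h,x,y$ lies inside $D$.
\end{enumerate}
\end{claim}
\begin{proof}
For (i), delete a forced vertex of degree at most $2$, apply minimality, and give the vertex color~$2$. For (ii), if a vertex lies inside a triangle, hollow the triangle. By minimality $\sigma_0$ has a valid coloring, which is good by \ref{B1}. This contradicts Claim~\ref{cl-hollow}.

For (iii), an inner chord divides $D$ into a triangle and a $4$-cycle through $h$, so we may assume that there is none. Suppose that a vertex lies inside $D$ and that the exception does not apply. Hollow $D$. If $D=hqxyq'$, the vertex $x$ is free, and the vertices of a triangle inside $D$ are adjacent to $h,x,y$ respectively, mark $x$. In a valid coloring of $\sigma_0$, the pattern of $D$ is $1222$, $1212$, $12222$, $12122$ or $12112$, and in the last case $x$ is free and has color~$1$. By \ref{B1}--\ref{B3}, the coloring is good, a contradiction.
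\end{proof}

Part (i) has the following consequence.
\begin{equation}\tag{$*$}\label{star}
\parbox{0.86\textwidth}{If $h$ is a hub and $v$ is free, then the edges of a path $hqv$ are consecutive on at most one face.}
\end{equation}
Two adjacent free vertices are \emph{$h$-partners} if each has a neighbor in $N(h)$ but they have no common neighbor in $N(h)$. For $h=a$ we just say \emph{partners}.

\begin{claim}\label{cl-partners}
A free vertex has at most one neighbor in $N(h)$, for each hub $h$. An exposed free vertex has a neighbor in $N(a)$ and exactly one partner, and the edge to its partner lies in no triangle.
\end{claim}
\begin{proof}
Let $v,v'$ be $h$-partners, with neighbors $q,q'\in N(h)$ respectively. The cycle $hqvv'q'$ has no chord, so it bounds a face by Claim~\ref{cl-cycles}. By \eqref{star}, $v$ has no other neighbor in $N(h)$ and no other $h$-partner.

Define $B$ as in Claim~\ref{cl-single}, for a free vertex $v$ with a neighbor in $N(h)$. Each vertex of $B$ is an $h$-partner of $v$ or forms a triangle with $v$ and a vertex of $N(h)$. So the condition on $B$ in Claim~\ref{cl-single} holds if $v$ has no $h$-partner, and also if the edge to its $h$-partner lies in a triangle. If $v$ has two neighbors $q,q'\in N(h)$, then it has no $h$-partner and $hqvq'$ bounds a face, so Claim~\ref{cl-single} colors $\sigma$. This proves the first assertion.

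For the second, it now suffices to show that an exposed free vertex $v$ has a neighbor in $N(a)$. Suppose not. If $v$ lies in a triangle with two forced vertices, join $v$ to $a$ by a new path of length two and apply Claim~\ref{cl-apex}. Otherwise add the edge $av$, which gives a scene with fewer free vertices. In both cases we obtain a valid coloring of $\sigma$.
\end{proof}

We write $q(v)$ for the neighbor of a free vertex $v$ in $N(a)$, when it exists. Adjacent free vertices $x,y$ with $q(x)\ne q(y)$ are partners, and $a\,q(x)\,x\,y\,q(y)$ bounds a face. Order the neighbors of $a$ around $a$ from $u_b$ to $u_c$. We call $(x,y)$ a \emph{pair} if $x,y$ are partners and $q(x)$ precedes $q(y)$.

\begin{claim}\label{cl-cross}
If $(x,y)$ is a pair, then $y$ has no neighbor in $N(b)\setminus N(a)$, and $x$ has none in $N(c)\setminus N(a)$.
\end{claim}
\begin{proof}
By symmetry, suppose that $y$ has a neighbor $r\in N(b)\setminus N(a)$. Then $x$ lies inside $D=a\,q(y)\,y\,r\,b\,u_b$. An inner chord $q(y)r$ would put $x$ inside a triangle, and all other chords are excluded by \ref{S1} and Claim~\ref{cl-partners}. Hollow $D$, marking $y$ if the vertices of a triangle inside $D$ are adjacent to $a,y,b$ respectively. In $\sigma_0$ the vertex $y$ is exposed and has no partner. By Claim~\ref{cl-single}, $\sigma_0$ has a valid coloring in which $y$ has color~$1$. This coloring is good by \ref{B3}, a contradiction.
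\end{proof}

Call an exposed free vertex $v$ \emph{loose} if all its neighbors other than $q(v)$ are free.

\begin{claim}\label{cl-loose}
There is a loose vertex.
\end{claim}
\begin{proof}
Suppose not. By Claim~\ref{cl-cross}, the first vertex of every pair has a neighbor in $N(b)\setminus N(a)$, and the second has a neighbor in $N(c)\setminus(N(a)\cup N(b))$. Take a pair $(x,y)$, let $q=q(x)$, and let $r$ be the neighbor of $x$ in $N(b)$. Then $q\notin N(b)$, so $D=aqxrbu_b$ is a cycle. Every forced vertex in the closed disk of $D$ belongs to $N(a)\cup N(b)$. Hence the face of no pair lies inside $D$, and so no exposed free vertex lies inside $D$.

The face inside $D$ incident with $aq$ continues along an edge $qs$. By \eqref{star}, $s\ne x$. Thus either $s=r$, or $s$ lies inside $D$ and belongs to $N(b)$. In the latter case, Claim~\ref{cl-cycles}(iii) shows that no vertex lies inside $bsqxr$ or $aqsbu_b$. The exception there cannot occur, because $r$ is the only neighbor of $x$ in $N(b)$ and $b$ lies in no triangle. For the same reasons, and since $a$ lies in no triangle, $s$ is adjacent to none of $x,r,u_b,a$. So $s$ has degree~$2$, contrary to Claim~\ref{cl-cycles}(i).

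Hence $qxr$ is a triangle. By symmetry $y$ also lies in a triangle with two forced vertices, which contradicts \ref{S2}.
\end{proof}

\begin{claim}\label{cl-choice}
There is a loose vertex $x$ with the following property. If $xzm$ is an induced path of free vertices, $z$ has no neighbor in $N(a)$, and $q(m)$ exists, then $q(m)=q(x)$.
\end{claim}
\begin{proof}
Let $\mathcal K$ be the set of cycles $aqxzmw$ in which $xzm$ is an induced path of free vertices and $z$ has no neighbor in $N(a)$. If $\mathcal K$ is empty, use Claim~\ref{cl-loose}. Otherwise choose $K=aqxzmw\in\mathcal K$ with inclusion-minimal disk. Every forced vertex in this disk belongs to $N(a)$. So the face inside $K$ incident with $aq$ continues to a free vertex, and by \eqref{star} it is the face of a pair. Since $x$ and $m$ are not adjacent, one vertex $v$ of this pair lies inside $K$. The vertex $v$ is loose, and we show that it has the required property.

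Suppose that a path $vz'm'$ violates it. If $z'$ lies inside $K$, then $a\,q(v)\,v\,z'\,m'\,q(m')$ contradicts the choice of $K$. So $z'=z$. Again by the choice of $K$, neither $a\,q(v)\,v\,z\,x\,q$ nor $a\,q(v)\,v\,z\,m\,w$ is a member of $\mathcal K$. Thus $q(v)=q$ or $vx$ is an edge, and $q(v)=w$ or $vm$ is an edge. Now $q\ne w$, and $z$ lies in at most one triangle. So by symmetry $vx$ is an edge and $q(v)=w$. Then $v$ and $x$ are partners lying in the triangle $vxz$, contrary to Claim~\ref{cl-partners}.
\end{proof}

In the remainder of the proof, $x$ is the vertex given by Claim~\ref{cl-choice}, $y$ is its partner, and $q=q(x)$. Let $M^*$ be the set of free vertices outside $N[x]$. Suppose that $z\in N(x)\setminus\{q\}$ is adjacent to $m\in M^*$ and that $q(m)$ exists. By Claims~\ref{cl-partners} and~\ref{cl-choice}, one of the following holds.
\begin{enumerate}[label={(P\arabic*)},leftmargin=1.3cm]
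\item\label{P1} $z$ has no neighbor in $N(a)$, and $q(m)=q$.
\item\label{P2} $z=y$, and $y\,m\,q(y)$ is a triangle.
\item\label{P3} $xzq$ is a triangle, and $m$ is the partner of $z$.
\end{enumerate}
In the last two cases $q(m)\neq q$, so by \ref{S2} the vertex $z$ is determined by $m$. The only exposed free neighbors of $x$ are $y$ and the vertex $z$ of \ref{P3}.

A \emph{petal} is a cycle without inner chords of one of the forms
\[
xzmz',\qquad xzmm'z',\qquad xzmq,\qquad zmm'z',
\]
where $z,z'\in N(x)\setminus\{q\}$ and $m,m'\in M^*$. Choose a family $\mathcal D$ of petals with disjoint insides so that the total number of vertices inside them is maximum, and hollow it. Whenever $xzmm'z'\in\mathcal D$ and the vertices of a triangle inside it are adjacent to $z,m,z'$ respectively, mark $m$; do likewise for $m'$. At most one of $m,m'$ qualifies, since triangles are disjoint and \ref{S2} holds.

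Every petal of $G_0$ bounds a face of $G_0$, for otherwise it could replace the members of $\mathcal D$ inside it. The faces incident with $a$ are unchanged. We shall construct a good coloring of $\sigma_0$. From now on, neighbors, degrees and spots refer to $\sigma_0$.

Order the neighbors of $x$ around $x$ from $y$ to $q$. An \emph{angle} is the sector between two consecutive neighbors in this order. A neighbor $z\ne y,q$ of $x$ is \emph{thin} if it has degree~$2$ and lies in no spot. Let $Z$ be the set of neighbors of $x$ other than $q$ and the thin ones. Let $M$ be the set of vertices of $M^*$ with a neighbor in $Z$, and call these neighbors their \emph{parents}.

A \emph{conflict} is an edge with one end in $M$ and the other in $M\cup N(a)$. It is \emph{special} if its ends have a common neighbor in $Z$, or if it is the edge $m\,q(m)$ of \ref{P3}. All other conflicts are \emph{plain}. A plain conflict is an edge $mq$ as in \ref{P1}, or an edge $mm'$ within $M$.

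\begin{claim}\label{cl-angles}
\begin{enumerate}[label={\rm(\roman*)}]
\item A vertex of $M$ has at most two parents, and only one if it is an end of a plain conflict.
\item Each vertex with two parents, and each plain conflict $mm'$, occupies an angle, namely the one between the two parents involved. A plain conflict $mq$ occupies the angle between the parent of $m$ and $q$. No angle is occupied twice.
\item If a vertex of $M$ is an end of two plain conflicts, then its parent lies in a spot.
\end{enumerate}
\end{claim}
\begin{proof}
If $z,z'$ are parents of $m$, then $xzmz'$ is a petal, so it bounds a face. For a plain conflict $mq$ and a parent $z$ of $m$, the petal $xzmq$ bounds the face in the last angle; in particular $z$ is unique. For a plain conflict $mm'$ with parents $z,z'$, the only possible chord of $xzmm'z'$ is $zz'$. So the inside of this cycle is a face, or consists of the faces $xzz'$ and $zmm'z'$. This gives (ii).

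If (i) failed, there would be three internally disjoint paths from $x$ to $m$, any two of which form one of the cycles just considered. One of these cycles would have a vertex inside it, which is impossible. For (iii), if the parent $z$ lies in no spot, then it lies in no triangle, so the edges of $xzm$ are consecutive on two faces. Then $z$ has degree~$2$, so $z\neq y$ and $z$ is thin, a contradiction.
\end{proof}

An \emph{apex} is a vertex of $M$ lying in a triangle whose other vertices are forced and not in $N(a)$. By Claim~\ref{cl-cross}, an apex is not exposed. A vertex of $Z$ is \emph{loaded} if it lies in a spot or is a parent of an apex. By \ref{S2}, a single spot $T$ accounts for all loaded vertices. In particular, there is at most one apex or special conflict, and not one of each.

Let $t$ be the apex, or an end of the special conflict that belongs to $M$ and is not adjacent to $q$. If neither exists, $t$ is undefined. Note that $t$ is exposed only in cases \ref{P2} and \ref{P3}, where it has one parent. The \emph{pivot} is an unloaded vertex of $Z\setminus\{y\}$ if there is one, and is $y$ otherwise. Let $Y\subseteq M$ consist of the following vertices:
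\begin{itemize}
\item the vertex $t$;
\item for each plain conflict $mm'$, the end whose parent is nearer to the pivot in the order around $x$;
\item for the plain conflict $mq$, if there is one, the vertex $m$, provided that it is not exposed.
\end{itemize}
Suppose that the conflict $mq$ exists and $m$ is exposed. Then $q$ has only the neighbors $a,x,m$, since it is surrounded by a petal and the faces of two pairs. We then call $q$ \emph{pendant}. In this case $m\notin Y$. Indeed, if $m$ is an end of a second plain conflict, then its parent is loaded by Claim~\ref{cl-angles}(iii), is not $y$, and is last in $Z$, so the other end is chosen. Therefore every vertex of $Y\setminus\{t\}$ has exactly one parent and is not exposed.

Form $G'$ from $G_0$ as follows. Delete $x$, the vertices of $Z$, the thin vertices, and $q$ if it is pendant. Within the resulting face, join $a$ to every vertex of $M\setminus Y$. If $t$ is an apex, join it to $a$ by a new path of length two. Discard the spot $T$ if it is a triangle meeting $Z$, and restrict the other spots to $G'$. If $t$ comes from a special conflict, make $\{t\}$ a spot; it is within distance~$1$ of the discarded triangle, so \ref{S2} holds.

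Every conflict has an end that is deleted or belongs to $Y$, so $a$ lies in no triangle of $G'$. A triangle violating \ref{S3} would contain an apex adjacent to $a$, and there is none. Thus we have a scene $\sigma'$ with fewer than $n$ free vertices. Let $S'$ and $X'$ be its distinguished sets. Then $X'$ contains the remaining vertices of $X_0$ and the remaining neighbors of all deleted vertices; in particular $Y\subseteq X'$.

Take a valid coloring of $\sigma'$, using Claim~\ref{cl-apex} if $t$ is an apex. In every case $t$, if it has color~$1$, has no $1$-neighbor in $G'$. Give color $2$ to $x$ and to $q$, and color $1$ to the vertices of $Z$. Give each thin vertex the color opposite to that of its neighbor other than $x$. Call the resulting coloring of $G_0$ $\phi$.

\begin{claim}\label{cl-valid}
The coloring $\phi$ is valid for $\sigma_0$.
\end{claim}
\begin{proof}
Condition \ref{C1} is clear. The new vertices of color $2$ form a tree attached to $G'$ by one edge, so the requirements on color $2$ hold. Thin vertices of color $1$ have no $1$-neighbors. Let $J$ be the graph formed by the $1$-edges with an end in $Z$. The other ends of these edges lie in $Z\cup Y$.

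We first check \ref{C3}. For vertices of $Y$ it follows from $Y\subseteq X'$ and from what was said about their parents and about $t$. Now let $z\in Z$. Besides ends chosen for plain conflicts, $z$ has at most one neighbor in $Z\cup Y$, namely $t$ or a vertex of $Z$. It has no such neighbor if $z\in S_0$, by \ref{S2}.
\begin{itemize}
\item If $z$ is not the pivot, it is the parent of at most one chosen end, coming from its angle that faces away from the pivot. It is the parent of none if $z=y$ or if $z$ is as in \ref{P3}.
\item If $z\neq y$ is the pivot, then it is unloaded and not exposed. It is adjacent to $t$ only if $t$ has two parents, and then $t$ occupies one of the two angles at $z$. So $z$ has at most two $1$-neighbors.
\item If $z=y$ is the pivot and the parent of a chosen end, then this conflict occupies the only angle at $y$, and the next neighbor $z_1$ of $x$ is loaded. The vertices $y,z_1$ are not adjacent, since $xy$ lies in no triangle, and they are not parents of a common vertex. So $y$ is unloaded and not adjacent to $t$, and it has at most one $1$-neighbor. If $y$ is the pivot but not the parent of a chosen end, its only possible $1$-neighbor is $t$.
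\end{itemize}
Hence \ref{C3} holds.

Only $t$ can have two parents, and if $t$ is defined then $Z$ is independent. As $Z$ induces at most one edge, $J$ is a forest. A \emph{link} is a $1$-edge of $G'$ joining a vertex of $Y$ to a vertex of $X'\cup S'$. By \ref{C3} and \ref{C4} for $\sigma'$, a link is an entire $1$-component of $G'$, and it has an end in a triangle of $G'$. This triangle is not $T$. Consider a component $L$ of $J$.

\emph{Case 1: $L$ contains $t$, or a vertex of $Z$ that lies in a triangle.} Then $T$ is a triangle, and all vertices of $L$ are within distance~$2$ of it. By \ref{S2}, $L$ meets neither $S_0$ nor a link. If $L$ contains an exposed vertex other than $y$, then it is the edge $zm$ of \ref{P2} or \ref{P3}, and $z$ lies in a triangle.

In the remaining cases $L$ is a star with center $z\in Z$, and its only possible exposed vertex is $y$.

\emph{Case 2: $z=y$.} Then $L$ is an edge $ym$, and $m$ is at distance~$2$ from the loaded vertex $z_1$. So $m$ is within distance~$2$ of $T$ if $T$ is small, and within distance~$3$ otherwise. Also $m\notin T$. By \ref{S2}, $m\notin S_0$ and $m$ is not an end of a link.

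\emph{Case 3: $z\neq y$ and $L$ meets $S_0$.} By \ref{S2}, $L$ meets no link, and its vertices in $S_0$ lie in a single spot.

\emph{Case 4: $L$ does not meet $X_0\cup S_0$.} The triangles of two links meeting $L$ are at distance at most~$4$, so they coincide. As links are entire $1$-components of $G'$, the links then coincide as well. No link has both ends in $L$, since $z$ lies in no triangle. So $L$ meets at most one link, and in one vertex.

Now consider a cycle of color~$1$, or a path of color~$1$ between two vertices of $X_0\cup S_0$, that uses an edge of $J$. By \ref{C4} for $\sigma'$, all its other edges are links. By the four cases it contains no link, so it lies in one component of $J$. It is therefore a path, and its ends satisfy \ref{C4}. Paths within $G'$ inherit \ref{C4} from $\sigma'$, since $S'\subseteq S_0\cup\{t\}$.
\end{proof}

It remains to show that $\phi$ is good. Let $D\in\mathcal D$. By Claim~\ref{cl-valid}, both colors occur on $D$.

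Suppose that $|D|=4$. Then $D$ is a tile, and by \ref{B1} it can be blocked only if its pattern is $1112$. In that case either $D=xzmz'$ and $m=t$ has two parents, or $D=zmm'z'$ and $xzz'$ is a triangle. So a vertex of $D$ lies in a triangle of $G_0$. A blocking triangle would be a different triangle of $G$ within distance~$3$ of it. Hence $D$ is not blocked.

Suppose next that $D=xzmm'z'$ and that at most one of $m,m'$ has color~$1$. If $m$ has color~$2$, then $z$ has color~$1$, and likewise for $m'$ and $z'$. So the pattern is $12122$, or it is $12112$ with, say, $z,m,z'$ of color~$1$. By \ref{B1} and \ref{B3}, either $D$ is not blocked or $m$ is the marked vertex of the blocking triangle.

Finally, suppose that $D=xzmm'z'$ and that $m,m'$ both have color~$1$. Both belong to $X'$, so one of them lies in a triangle of $G'$, and neither is $t$. By \ref{S2}, $z$ and $z'$ lie in no spot. If both belonged to $Z$, then $mm'$ would be a plain conflict with both ends in $Y$. One of these ends would have been chosen for a second plain conflict, contrary to Claim~\ref{cl-angles}(iii). So one of $z,z'$ is thin and has color~$2$, and $D$ is a tile. As in the case $|D|=4$, it is not blocked.

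Thus $\phi$ is good, contrary to Claim~\ref{cl-hollow}. This completes the proof of Theorem~\ref{strong}.\hfill\rule{2.5mm}{2.5mm}

\section{The proof of Theorem \ref{lower}}

In each part, let color $2$ denote the forest and color $1$ the other class. A \emph{gadget} is a plane graph with two nonadjacent terminals $u,v$ on its outer face, such that in no partition of the required kind do both terminals have color~$1$.

Take a $4$-cycle. For each of its vertices $a$, add a new $4$-cycle and join each vertex of the new cycle to $a$ by a copy of a gadget. The resulting graph is planar, and each of its triangles lies in a gadget. It has no partition of the required kind: some vertex $a$ of the first cycle would have color~$1$, and the cycle attached to $a$ would then have color~$2$. So it suffices to construct suitable gadgets.

\medskip
(a) We define gadgets $\Gamma_0,\Gamma_1,\dots$ by nesting, in the manner of the construction of Dvo\v{r}\'ak and Postle \cite{DP}. Each $\Gamma_j$ contains a path $p_1p_2p_3$ and the edges $up_1$, $up_3$ and $vp_2$. For $\Gamma_0$, draw a triangle $t_1t_2t_3$ inside $up_1p_2p_3$ and add the edges $t_ip_i$. For $\Gamma_{j+1}$, instead draw two common neighbors $u',v'$ of $p_1$ and $p_3$ there, and join them by a copy of $\Gamma_j$.

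If $u$ and $v$ have color~$1$, then $p_1,p_2,p_3$ have color~$2$. In $\Gamma_0$, two of the vertices $t_i$ have color~$2$ and close a cycle. In $\Gamma_{j+1}$, both $u'$ and $v'$ must have color~$1$. By induction, every $\Gamma_j$ is a gadget. It has a single triangle, at distance more than $j$ from the terminals, so $\Gamma_k$ gives the required graph.

\medskip
(b) A \emph{cap} between $r$ and $s$ is a new triangle $pp'g$ together with the edges $rp$ and $sp'$; its \emph{tip} is $g$. Draw two caps between $u$ and $v$ with their tips $e,f$ facing each other, and add the edge $ef$. In the face incident with $u,e,f$, draw caps between $u$ and $e$, between $e$ and $f$, and between $f$ and $u$. Call their tips $g_1,g_2,g_3$, and add the edges $g_1g_2$ and $g_2g_3$. Take three copies of this graph sharing only $u$ and $v$. The triangles are vertex-disjoint and avoid the terminals.

If $u$ and $v$ have color~$1$, then in some copy all their neighbors have color~$2$. In that copy $e$ and $f$ have color~$1$, so all their other neighbors have color~$2$. Then $g_1,g_2,g_3$ have color~$1$, and $g_2$ has two $1$-neighbors, a contradiction.

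\medskip
(c) Take $2d+1$ disjoint $4$-cycles. In each of them, join $u$ to two adjacent vertices and $v$ to the other two. The triangles are edge-disjoint. If $u$ and $v$ have color~$1$, then together they have at most $2d$ neighbors of color~$1$, so one of the $4$-cycles has color~$2$, a contradiction.\hfill\rule{2.5mm}{2.5mm}

\end{document}
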